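# Monotone rearrangement at every bandwidth: sharp localisation and a second optimal bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the limit theorem of Anevski and Fougères for monotone rearrangements in two directions. First, we replace its hypotheses by finite-dimensional convergence and a necessary and sufficient tail condition. Second, we prove a limit theorem in the regime it excludes, where the preliminary estimator looks locally like white noise. For kernel estimators this gives the pointwise limit law over the whole range $h\to0$, $nh\to\infty$. Below $h=n^{-1/3}$ the error decreases again, and at $h\asymp n^{-3/5}$ the rearranged estimator is asymptotically normal at rate $n^{2/5}$.

## 1. Known results and what is new

Let $x$ be nonincreasing on $J=[0,1]$ or $J=[0,\infty)$. Let $t_0$ be an interior point and $\theta=x(t_0)$. With $\lambda$ denoting Lebesgue measure, the monotone rearrangement of an estimator $x_n$ is

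$$\hat x_n(t)=\inf\{u:r_n(u)\le t\},\qquad r_n(u)=\lambda\{t\in J:x_n(t)>u\}.$$

Since $r_n$ is nonincreasing and right continuous,

$$\hat x_n(t)\le u\iff r_n(u)\le t.\tag{1}$$

**Known results.** The main theorem of Anevski and Fougères [1, Theorem 4, arXiv numbering] concerns $y_n(s)=d_n^{-1}\{x_n(t_0+d_ns)-\theta\}$. It assumes that $y_n$ converges weakly in $C(\mathbb R)$ to $y(s)=As+\Delta+\tilde v(s)$, and that $y_n$ and $y$ satisfy supremum bounds on half-lines (their Assumption 2). It concludes that $d_n^{-1}\{\hat x_n(t_0)-\theta\}$ converges to the rearrangement of $y$ at $0$.

For kernel estimators with weakly dependent data, this gives the rate $n^{1/3}$ at bandwidth $h\asymp n^{-1/3}$. The published version also treats vanishing derivatives. The authors note that when $d_n/h\to\infty$ the local limit is white noise, whose rearrangement is undefined.

Other related results are these.

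- For larger bandwidths, a smoothed rearrangement is asymptotically normal and first-order equivalent to the kernel estimator (Dette, Neumeyer and Pilz [8]; see also Birke and Dette [4]). Chernozhukov, Fernández-Val and Galichon [5] give a functional delta method.
- Dette, Kroll and Volgushev [7] treat a flat target, in particular the rearranged histogram of a uniform sample.
- For $nh^3\to0$, Mason and Polonik [12] prove a central limit theorem at rate $(n/h)^{1/4}$ for the measure of the symmetric difference between a density level set and its estimate, centred at its expectation. They do not treat rearrangements.

I know of no limit theorem for $\hat x_n(t_0)$ with $x'(t_0)<0$ and $nh^3\to0$.

**New results.**

1. Theorem 1 removes tightness, continuity of $x_n$ and linearity of the drift from [1, Theorem 4]. It replaces Assumption 2 by a necessary and sufficient condition and gives convergence of the whole rearranged process.
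2. Theorem 2 is a general limit theorem for the white-noise regime.
3. Theorem 3 gives the limit laws of rearranged kernel estimators at all bandwidths, with explicit bias and variance in the new regime. For twice continuously differentiable $x$, every bandwidth $n^{-2/3}\ll h\ll n^{-1/3}$ beats the cube-root rate of [1].

## 2. Statements

All processes are jointly measurable. We write $\Rightarrow$ for convergence in law and "f.d.d." for finite-dimensional distributions.

### 2.1 Sharp localisation

For measurable $y:\mathbb R\to[-\infty,\infty]$ and $c\ge0$ put

$$D_y^c(u)=\lambda\{s>c:y(s)>u\}-\lambda\{s<-c:y(s)\le u\},$$

with $\infty-\infty=\infty$. Define

$$R_y=D_y^0,\qquad Ty(s)=\inf\{u:R_y(u)\le s\}.$$

Call $y$ *proper* if it is real valued and continuous, and both terms of $R_y(u)$ are finite for every $u$.

To connect this with estimation, take any $a_n,b_n>0$ and $\theta_n\in\mathbb R$. Let $y_n(s)=\{x_n(t_0+a_ns)-\theta_n\}/b_n$, where $x_n$ is extended by $+\infty$ to the left of $J$ and by $-\infty$ to the right. Then $R_{y_n}(u)=\{r_n(\theta_n+b_nu)-t_0\}/a_n$, so

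$$Ty_n(s)=\{\hat x_n(t_0+a_ns)-\theta_n\}/b_n .$$

**Theorem 1.** *Let $y_n\to y$ in f.d.d., with $y$ almost surely proper. The following are equivalent.*

*(a) For every $u$ outside a countable set and every $\varepsilon>0$,*
$$\lim_{c\to\infty}\limsup_{n\to\infty}P(|D^c_{y_n}(u)|>\varepsilon)=0.$$

*(b) $(y_n,Ty_n)\to(y,Ty)$ in f.d.d.*

*When they hold, $Ty_n\Rightarrow Ty$ for the topology of locally uniform convergence.*

This contains [1, Theorem 4] whenever $y(s)\to\mp\infty$ in probability as $s\to\pm\infty$. That is the case for stationary $\tilde v$, as in the applications there. Indeed, Assumption 2 provides for each $M$ a $c$ such that, with high probability,

$$\sup_{s>c}y_n(s)\le y_n(M),\qquad \inf_{s<-c}y_n(s)\ge y_n(-M).$$

For large $M$, both terms of $D^c_{y_n}(u)$ then vanish with high probability. The same argument applied to $y$ shows that $y$ is proper.

Condition (a) can be checked from one-dimensional marginals. Let $p_n(t,u)$ equal $P(x_n(t)>u)$ for $t>t_0$ and $P(x_n(t)\le u)$ for $t\le t_0$. For $b=b_n\to0$ and levels $u_n$, consider

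$$\lim_{c\to\infty}\limsup_{n\to\infty}\frac1b\int_{t\in J,\ |t-t_0|>cb}p_n(t,u_n)\,dt=0.\tag{2}$$

If $a_n=b_n=b$, then (2) for the levels $u_n=\theta_n+bu$ implies (a), by Markov's inequality.

### 2.2 The white-noise regime

Here the noise has amplitude $b=b_n\to0$ and correlation length $h=h_n=o(b)$. Let $\alpha_n(\ell)$ be the supremum over $t$ of the strong mixing coefficient between $\sigma(x_n(s):s\le t)$ and $\sigma(x_n(s):s\ge t+\ell h)$.

**Theorem 2.** *Let $A<0$, and let $Z$ be a stationary process with $Z(0)$ integrable and atomless. Assume:*

*(W1) For all real $w,s$,*
$$b^{-1}\big(x_n(t_0+bw)-\theta,\ x_n(t_0+bw+hs)-\theta\big)\Rightarrow\big(Aw+Z(0),\ Aw+Z(s)\big).$$

*(W2) Condition (2) holds for every $u_n=\theta+o(b)$.*

*(W3) For some $L>0$, the quantity $\eta_n=\int_L^\infty\alpha_n(\ell)\,d\ell$ is $o(b)$ if $J=[0,1]$, and is zero if $J=[0,\infty)$.*

*Put $\delta=\sqrt{hb}$ and, with $Z^*$ an independent copy of $Z(0)$,*
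$$V=\frac{|A|}2\int_{-L}^L\big(E|Z(0)-Z^*|-E|Z(0)-Z(s)|\big)\,ds.$$
*Then for every $u_n=\theta+o(b)$,*
$$\delta^{-1}\{r_n(u_n)-Er_n(u_n)\}\Rightarrow N(0,V/A^2).\tag{3}$$
*Suppose also that $\theta_n=\theta+o(b)$, $0<\rho_n=o(b)$, $\delta/\rho_n\to q<\infty$, and*
$$Er_n(\theta_n+z\rho_n)=t_0+z\rho_n/A+o(\rho_n)\quad\text{for every }z\in\mathbb R.\tag{4}$$
*Then*
$$\{\hat x_n(t_0)-\theta_n\}/\rho_n\Rightarrow N(0,q^2V).\tag{5}$$

### 2.3 Kernel estimators

Let $k$ be a Lipschitz probability density on $\mathbb R$ that vanishes outside $[-1,1]$, and put $k_2=\int k^2$. Let $h\to0$ and $nh\to\infty$.

In regression, $J=[0,1]$ and $Y_i=x(i/n)+\xi_i$, where $(\xi_i)_{i\in\mathbb Z}$ is strictly stationary and centred, with covariances $\gamma(j)$. As in [1], we take

$$x_n(t)=\int k(s)\,\bar Y(t-hs)\,ds,\qquad t\in J_n=[2h,1-2h],$$

where a bar denotes linear interpolation between the points $i/n$. We consider three models.

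- **(WD) Regression with weak dependence.** The strong mixing coefficients of the errors satisfy $\sum_j\alpha(j)<\infty$. Also $\sum_j|\gamma(j)|<\infty$ and $n^{-1/2}\sum_{i=1}^n\xi_i\Rightarrow N(0,\kappa^2)$, where $\kappa^2=\sum_{j\in\mathbb Z}\gamma(j)>0$.
- **(LM) Regression with long memory.** The errors are Gaussian and $\gamma(j)\sim\kappa^2j^{-d}$, with $0<d<1$ and $\kappa>0$.
- **(DE) Density estimation.** The $X_i$ are i.i.d. with density $x$ on $J=[0,\infty)$, and $x_n(t)=(nh)^{-1}\sum_{i\le n} k((t-X_i)/h)$ for $t\in J_n=[2h,\infty)$. Put $\kappa^2=\theta$.

Model (WD) includes i.i.d. errors with finite positive variance. By Ibragimov's central limit theorems [11, §18.5], it also includes both mixing settings of [1].

Outside $J_n$, let $x_n$ equal its value at the nearest point of $J_n$. A boundary convention is needed in part (i) below, because an inconsistent boundary layer can shift $r_n$ by order $h$. In parts (ii) and (iii) such a shift is negligible.

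Set $d=1$ in (WD) and (DE), and define

$$b=(nh)^{-d/2},\qquad \delta=(nb)^{-d/2}=b\,(h/b)^{d/2}.$$

For $d=1$ we have $\delta=\sqrt{hb}=(h/n)^{1/4}$, and $b/h\to\infty$ means $nh^3\to0$.

Let $Z$ be the centred stationary Gaussian process with covariance

$$K(s)=\begin{cases}\kappa^2\int k(u)k(u+s)\,du&\text{in (WD), (DE)},\\ \kappa^2\iint k(u)k(u')|s+u-u'|^{-d}\,du\,du'&\text{in (LM)}.\end{cases}$$

Since $K$ is Lipschitz, $Z$ has a continuous version. Put $\sigma^2=K(0)$ and $A=x'(t_0)$. With $N,N'$ independent standard normal variables, define

$$V=\begin{cases}\dfrac{|A|\sigma}{\sqrt\pi}\displaystyle\int_{-2}^2\Big(1-\sqrt{1-K(s)/\sigma^2}\Big)ds&\text{in (WD), (DE)},\\[2mm] \kappa^2(|A|/\sigma)^d\,E|N-N'|^{-d}&\text{in (LM)},\end{cases}$$

$$B=\frac{\sigma^2x''(t_0)}{2A^2}-\beta,\qquad \beta=\begin{cases}0&\text{in (WD), (LM)},\\ k_2/2&\text{in (DE)}.\end{cases}$$

**Theorem 3.** *In any of the three models, let $x$ be $C^1$ near $t_0$ with $A<0$.*

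*(i) If $b/h\to\omega\in[0,\infty)$, then*
$$b^{-1}\{\hat x_n(t_0)-Ex_n(t_0)\}\Rightarrow Ty(0),\qquad y(s)=As+Z(\omega s).$$
*The limit is nondegenerate. If $\omega=0$, then $\hat x_n(t_0)-x_n(t_0)=o_P(b)$.*

*(ii) If $b/h\to\infty$, $x$ is $C^2$ near $t_0$, and $\delta/(\delta+b^2)\to q\in[0,1]$, then*
$$\frac{\hat x_n(t_0)-x(t_0)-Bb^2}{\delta+b^2}\Rightarrow N(0,q^2V).$$

*(iii) In (WD) and (LM), let $b/h\to\infty$ and let $x\in C^1[0,1]$ with $x'<0$. Then there are constants $\theta_n=x(t_0)+o(b)$ such that $\delta^{-1}\{\hat x_n(t_0)-\theta_n\}\Rightarrow N(0,V)$.*

In particular, in (WD) and (DE), part (ii) with $h=an^{-3/5}$ gives

$$\boxed{\,n^{2/5}\{\hat x_n(t_0)-x(t_0)\}\Rightarrow N\big(B/a,\ \sqrt a\,V\big).\,}$$

At this bandwidth the error of $x_n(t_0)$ itself has order $n^{-1/5}$.

For a symmetric kernel, $x''(t_0)\ne0$, $B\neq0$ and $h=n^{-p}$, the exact order of the error in these two models is as follows.

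| Range of $p$ | Order of $\hat x_n(t_0)-x(t_0)$ |
|---|---|
| $0<p\le1/5$ | $n^{-2p}$ |
| $1/5\le p\le1/3$ | $n^{-(1-p)/2}$ |
| $1/3<p\le3/5$ | $n^{-(1+p)/4}$ |
| $3/5\le p<1$ | $n^{-(1-p)}$ |

The last two rows are new. They show that the bandwidth $n^{-1/3}$ is a local maximum of the error, between two minima of order $n^{-2/5}$. The isotonised kernel estimator behaves differently: it keeps the cube-root rate when undersmoothed [2].

In (LM) the second optimum is $h\asymp n^{-(2+d)/(4+d)}$. The error there has order $n^{-2d/(4+d)}$, as for the optimally tuned kernel estimator.

For $b/h\to\infty$, I do not treat dependent density samples, non-Gaussian long memory, or $x'(t_0)=0$.

## 3. Proof of Theorem 1

Write $R_y=R_y^c+D_y^c$, where $R^c_y(u)=\int_{-c}^c1\{y(s)>u\}\,ds-c$. Let

$$\mathcal U=\{u:P(y(s)=u)=0\text{ for a.e. }s\}.$$

The complement of $\mathcal U$ is countable. It consists of the atoms of the finite measures $G\mapsto E\lambda\{|s|\le m:y(s)\in G\}$, $m\in\mathbb N$.

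**Step 1: bounded windows.** Suppose $(\zeta_n,y_n)\to(\zeta,y)$ in f.d.d., where $\zeta_n$ takes values in $[-\infty,\infty]^m$. We claim that for $u_1,\dots,u_l\in\mathcal U$,

$$\big(\zeta_n,(R^c_{y_n}(u_j))_{j\le l}\big)\Rightarrow\big(\zeta,(R^c_y(u_j))_{j\le l}\big).\tag{6}$$

This is a classical principle for integral functionals; compare [6]. For continuous $\phi$ on $[-\infty,\infty]^m$, Fubini's theorem gives

$$E\Big[\phi(\zeta_n)\prod_j\{R^c_{y_n}(u_j)+c\}\Big]=\int_{[-c,c]^l}E\Big[\phi(\zeta_n)\prod_j1\{y_n(s_j)>u_j\}\Big]ds_1\cdots ds_l .$$

The integrand is bounded and converges almost everywhere to its counterpart for $(\zeta,y)$. The $u_j$ may be repeated, so the Stone–Weierstrass theorem gives (6).

**Step 2: (a) implies (b).** A proper $y$ is continuous and unbounded above and below. Hence

$$R_y(u)-R_y(u')=\lambda\{u<y\le u'\}>0\qquad(u<u').$$

Also $R_y(u)\to\mp\infty$ as $u\to\pm\infty$. So $Ty$ is real valued and continuous.

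Choose a countable dense set $\mathcal U_0\subset\mathcal U$ on which (a) holds. We have $D_y^c(u)\to0$ almost surely as $c\to\infty$. By (6), (a) and the usual approximation theorem [3, Theorem 3.2],

$$(R_{y_n}(u))_{u\in\mathcal U_0}\Rightarrow(R_y(u))_{u\in\mathcal U_0},$$

jointly with any finite set of values of $y_n$. These variables determine $Ty_n$. By Skorokhod's representation theorem we may assume that the convergence is almost sure.

If $u<Ty(s)<u'$ with $u,u'\in\mathcal U_0$, then $R_y(u)>s>R_y(u')$. Hence eventually $u\le Ty_n(s)\le u'$. Thus $Ty_n\to Ty$ pointwise. The convergence is locally uniform because the functions are monotone and the limit is continuous.

**Step 3: (b) implies (a).** Let $u\in\mathcal U$. Almost surely $R_y$ is continuous at $u$. Then $Ty(s)>u$ for $s<R_y(u)$, and $Ty(s)<u$ for $s>R_y(u)$. By the definition of $T$,

$$\sup\{s\in\mathbb Q:Ty_n(s)>u\}\le R_{y_n}(u)\le\inf\{s\in\mathbb Q:Ty_n(s)<u\}.$$

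Take a Skorokhod representation of $(Ty_n(s))_{s\in\mathbb Q}$ together with finitely many values of $y_n$. Both bounds then tend to $R_y(u)$. So $(R_{y_n}(u),y_n)\to(R_y(u),y)$ in f.d.d.

Now (6) with $\zeta_n=R_{y_n}(u)$ gives $D^c_{y_n}(u)\Rightarrow D^c_y(u)$. The limit tends to $0$ as $c\to\infty$, which proves (a). ∎

## 4. Proof of Theorem 2

Put $\chi_n(t)=1\{x_n(t)>u_n\}-P(x_n(t)>u_n)$ and $I_n(G)=\int_G\chi_n$. By (W2), $Er_n(u_n)<\infty$ for large $n$, and $r_n(u_n)-Er_n(u_n)=I_n(J)$.

**Step 1: a variance bound.** The covariance of $\chi_n(t)$ and $\chi_n(t')$ is bounded in absolute value by both

$$\tfrac12\{p_n(t,u_n)+p_n(t',u_n)\}\quad\text{and}\quad\alpha_n(|t-t'|/h).$$

By (W3), its absolute value integrates over $\{|t-t'|>Lh\}$ to at most $2h\eta_n=o(\delta^2)$. Therefore, uniformly in measurable $G\subset J$,

$$\delta^{-2}\operatorname{Var}I_n(G)\le\frac{2L}b\int_Gp_n(t,u_n)\,dt+o(1).\tag{7}$$

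Let $G_c=[t_0-cb,t_0+cb]$. By (7) and (W2), $I_n(J\setminus G_c)/\delta\to0$ in $L^2$ as $n\to\infty$ and then $c\to\infty$.

**Step 2: the variance on $G_c$.** Substitute $t=t_0+bw$ and $t'=t+hs$. By (W1), $h=o(b)$ and bounded convergence,

$$\delta^{-2}\operatorname{Var}I_n(G_c)\to V_c:=\int_{-L}^L\int_{-c}^c\operatorname{Cov}\big(1\{Z(0)>|A|w\},1\{Z(s)>|A|w\}\big)\,dw\,ds .$$

Let $I,I'$ be indicators with equal means, and let $I^*$ be an independent copy of $I$. Then $2\operatorname{Cov}(I,I')=E|I-I^*|-E|I-I'|$. Moreover $\int|1\{z>u\}-1\{z'>u\}|\,du=|z-z'|$. Since $Z(0)$ is integrable, these identities give $V_c\to V/A^2$ as $c\to\infty$.

**Step 3: normality on $G_c$.** We use Bernstein's blocks. Let

$$\varepsilon_n=\max\{\eta_n^{1/4},(h/b)^{1/8}\}\to0 .$$

Fill $G_c$ with $M_n\le2c\sqrt{b/h}/\varepsilon_n$ blocks of length $\varepsilon_n\delta$, separated by gaps of length $\varepsilon_n^2\delta=\ell_nh$. Here $\ell_n=\varepsilon_n^2\sqrt{b/h}\to\infty$. The part of $G_c$ outside the blocks has measure $o(b)$, so it is negligible by (7).

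Since $\alpha_n$ is nonincreasing, $\alpha_n(\ell_n)\le2\eta_n/\ell_n$ for large $n$. Hence

$$M_n\alpha_n(\ell_n)\le4c\eta_n/\varepsilon_n^3\le4c\varepsilon_n\to0 .$$

By the Volkonskii–Rozanov inequality [14], the characteristic function of the sum of the block integrals differs from the product of their characteristic functions by at most $16M_n\alpha_n(\ell_n)$. We may therefore treat the block integrals as independent.

After division by $\delta$, each block integral is bounded by $\varepsilon_n$. Their variances sum to $V_c+o(1)$, because distinct blocks are more than $Lh$ apart and Step 1 bounds their covariances. Lindeberg's theorem gives $I_n(G_c)/\delta\Rightarrow N(0,V_c)$. Letting $c\to\infty$ proves (3).

**Step 4: inversion.** Take $u_n=\theta_n+z\rho_n$. By (1) and (4),

$$P\{\hat x_n(t_0)\le u_n\}=P\Big\{\frac{r_n(u_n)-Er_n(u_n)}{\rho_n}\le\frac z{|A|}+o(1)\Big\}.$$

Together with (3), this proves (5). ∎

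Step 4 does not use the formula for $\delta$. So (3) and (4) imply (5) in model (LM) as well.

## 5. Kernel estimators: preliminaries and Theorem 3(i)

Write $\mu_n=Ex_n$ and $v_n=x_n-\mu_n$. Constants $C,c_0>0$ do not depend on $n$ or $t$ and may change from line to line.

**Lemma 4.** *Let $b\to0$. Suppose $\mu_n$ is nonincreasing and $|\mu_n(t)-\mu_n(t_0)|\ge c_0\min(|t-t_0|,1)$ on $J$. Suppose also that one of the following holds:*

- *$J=[0,1]$ and $\operatorname{Var}x_n(t)\le Cb^2$;*
- *$J=[0,\infty)$, $\operatorname{Var}x_n(t)\le Cb^2\mu_n(t)$, and $\mu_n(t_0)+\int_{t_0}^\infty\mu_n\le C$.*

*Then (2) holds for every $u_n=\mu_n(t_0)+O(b)$.*

*Proof.* Put $\Delta_n(t)=|\mu_n(t)-\mu_n(t_0)|$. Let $c$ be large and then $n$ large. For $|t-t_0|>cb$ we have $|u_n-\mu_n(t_0)|\le\Delta_n(t)/2$. Chebyshev's inequality gives $p_n(t,u_n)\le4\operatorname{Var}x_n(t)/\Delta_n(t)^2$.

For $t\le t_0+1$ this is at most $Cb^2/(t-t_0)^2$; in the second case, use $\mu_n\le C+\Delta_n$. For $t>t_0+1$ it is at most $Cb^2\mu_n(t)$. So the integral in (2) is at most $Cb/c+Cb^2$. ∎

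**The mean.** On $J_n$ we have $\mu_n(t)=\int k(s)\bar x(t-hs)\,ds$, where $\bar x=x$ in (DE). Thus $\mu_n$ is nonincreasing on $J$ and

$$x(t+2h)\le\mu_n(t)\le x(t-2h),\qquad t\in J_n.\tag{8}$$

Near $t_0$, $\mu_n'\to x'$ uniformly. This gives the lower bound required in Lemma 4. It also gives, for $\varepsilon_n\to0$,

$$\mu_n(t_0+\varepsilon_n)-\mu_n(t_0)=(A+o(1))\varepsilon_n,\qquad\mu_n(t_0)=\theta+O(h).\tag{9}$$

In (DE), $\int_{t_0}^\infty\mu_n\le1$.

**Lemma 5.** *The variance bound of Lemma 4 holds in each model. If $t_n\to t_0$ and $s_{n,j}\to s_j$, then*
$$\big(b^{-1}v_n(t_n+hs_{n,j})\big)_{j\le m}\Rightarrow(Z(s_j))_{j\le m},$$
*with convergence of second moments.*

*Proof.* **(WD).** For compactly supported $\phi\in L^2$, put

$$\Lambda_n(\phi)=\sqrt{nh}\int\phi(s)\,\bar\xi(t_n+hs)\,ds=\sum_ic_i\xi_i,$$

where $c_i=\sqrt{nh}\int\phi(s)(1-|nt_n+nhs-i|)_+\,ds$. The Cauchy–Schwarz inequality gives $\sum_i c_i^2\le\|\phi\|_2^2$. Hence, for any $t_n$,

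$$E\Lambda_n(\phi)^2\le\|\phi\|_2^2\sum_j|\gamma(j)|.\tag{10}$$

If $\phi$ is the indicator of an interval of length $l$, then $\Lambda_n(\phi)$ is $(nh)^{-1/2}$ times a sum of $lnh+O(1)$ consecutive errors, up to $o(1)$ in $L^2$. It therefore converges to $N(0,\kappa^2l)$ together with its second moment. In particular its square is uniformly integrable.

For finitely many disjoint intervals, delete the last $\lceil\sqrt{nh}\rceil$ terms of each sum. This is negligible in $L^2$, and by mixing the remaining sums are asymptotically independent.

Thus for step functions $\phi$, $\Lambda_n(\phi)\Rightarrow N(0,\kappa^2\|\phi\|_2^2)$ with second moments. By (10) this extends to $\Lambda_n(\phi_n)$ whenever $\phi_n\to\phi$ in $L^2$. Since $b^{-1}v_n(t_n+hs)=\Lambda_n(k(s-\cdot))$, the Cramér–Wold device gives the convergence, and (10) gives the variance bound.

**(LM).** The covariance of $\bar\xi(t)$ and $\bar\xi(t')$ is a convex combination of values $\gamma(j)$ with $|j|$ within $2$ of $n|t-t'|$. It is therefore bounded in absolute value by $C(n|t-t'|)^{-d}$, and it is equivalent to $\kappa^2(n|t-t'|)^{-d}$ when $n|t-t'|\to\infty$.

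Integrating against the kernels gives the variance bound. By dominated convergence it also gives convergence of the covariances, which suffices for Gaussian variables. For later use, the same integration shows that on $J_n$

$$\begin{aligned}|\operatorname{Cov}(v_n(t),v_n(t'))|&\le C(n|t-t'|)^{-d},\\ \operatorname{Cov}(v_n(t),v_n(t'))&\sim\kappa^2(n|t-t'|)^{-d}\quad\text{if }|t-t'|/h\to\infty.\end{aligned}\tag{11}$$

For $|t-t'|\le4h$, the first line follows from the variance bound.

**(DE).** Since $k^2\le\|k\|_\infty k$, we have $\operatorname{Var}x_n(t)\le\|k\|_\infty b^2\mu_n(t)$. By continuity of $x$ at $t_0$, the normalised covariances converge to $K(s_i-s_j)$. The normalised summands are independent and uniformly $O((nh)^{-1/2})$, so Lindeberg's theorem applies. ∎

**Proof of Theorem 3(i).** Let $y_n(s)=\{x_n(t_0+bs)-\mu_n(t_0)\}/b$. By (9) and Lemma 5, $y_n\to y$ in f.d.d. Both terms of $R_y(u)$ have finite mean, so $y$ is proper. Lemma 4 gives condition (a), and Theorem 1 gives the convergence.

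If $\omega=0$, then $Ty=y$. The joint convergence in (b) then gives $Ty_n(0)-y_n(0)\to0$ in probability.

Finally, $Ty(0)=u$ almost surely would force $R_y(u)=0$ almost surely. With $\varphi$ the standard normal density, this contradicts

$$\operatorname{Cov}(Z(0),R_y(u))=\sigma^{-1}\int K(\omega s)\,\varphi\big((u-As)/\sigma\big)\,ds>0.\qquad∎$$

*Remark.* For a $\phi$-mixing density sample, the variance bound in (DE) holds with the extra factor $1+4\sum_j\phi(j)^{1/2}$. So Lemma 4 applies there too. With our boundary convention, the fifth moment assumed in [1, Theorem 6], which is used only for localisation, is unnecessary.

## 6. Small bandwidths: regression

From now on $h=o(b)$. Then $h=o(\delta)$ and $\delta=o(b)$.

### 6.1 Proof of (3)

**(WD).** Condition (W1) follows from (9) and Lemma 5, and (W2) from Lemma 4. The value $x_n(t)$ depends only on the $\xi_i$ with $|i/n-t|\le4h$. Hence $\alpha_n(\ell)\le\alpha(\lceil nh(\ell-8)\rceil)$ for $\ell>8$. With $L=8$,

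$$\eta_n\le(nh)^{-1}\sum_{j\ge1}\alpha(j)=O(b^2),$$

which gives (W3). Finally,

$$E|Z(0)-Z(s)|=\frac{2\sigma}{\sqrt\pi}\sqrt{1-K(s)/\sigma^2},\qquad E|Z(0)-Z^*|=\frac{2\sigma}{\sqrt\pi}.$$

So Theorem 2 gives (3) with the $V$ of Section 2.3.

**(LM).** We use the Hermite reduction method of Taqqu [13]. The set $J\setminus J_n$ contributes $O(h)=o(\delta)$ and can be ignored.

On $J_n$ the law of $v_n(t)$ is $1/n$-periodic in $t$. By Lemma 5, its standard deviation $\sigma_n(t)$ is therefore $(\sigma+o(1))b$ uniformly in $t$. Put $N_t=v_n(t)/\sigma_n(t)$ and $z_n(t)=\{u_n-\mu_n(t)\}/\sigma_n(t)$, and let $\psi_n(t,t')=EN_tN_{t'}$. Then

$$1\{N_t>z_n(t)\}-P(N_t>z_n(t))=\varphi(z_n(t))N_t+H_t,$$

where $H_t$ involves only Hermite polynomials in $N_t$ of degree at least two. Since $EH_t^2\le e^{-z_n(t)^2/2}$,

$$|EH_tH_{t'}|\le\psi_n(t,t')^2\,e^{-\{z_n(t)^2+z_n(t')^2\}/4}.$$

Substitute $t=t_0+bw$ and $t'=t_0+bw'$. By (9) and the lower bound on $|\mu_n(t)-\mu_n(t_0)|$, we have $z_n(t)\to|A|w/\sigma$ and $|z_n(t)|\ge c_0|w|-C$. By (11), for $w\ne w'$,

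$$(b/h)^d\psi_n\to\kappa^2\sigma^{-2}|w-w'|^{-d},\qquad(b/h)^d|\psi_n|\le C|w-w'|^{-d}.$$

In particular $(b/h)^d\psi_n^2\to0$, with the same dominating function.

Since $\delta^2=b^2(h/b)^d$, dominated convergence gives $\operatorname{Var}\int_{J_n} H_t\,dt=o(\delta^2)$. It also shows that the variance of the centred Gaussian variable $\delta^{-1}\int_{J_n}\varphi(z_n(t))N_t\,dt$ tends to

$$\frac{\kappa^2}{\sigma^2}\iint\varphi\Big(\frac{Aw}\sigma\Big)\varphi\Big(\frac{Aw'}\sigma\Big)|w-w'|^{-d}\,dw\,dw'=\frac V{A^2}.$$

This proves (3).

### 6.2 The centring

We need $Er_n$ to an accuracy much finer than $b$, which the normal approximation of Lemma 5 does not give directly. We use monotonicity instead.

Let $g(u)=\lambda\{t\in J:x(t)>u\}$. Near $\theta$, $g$ is the inverse of $x$. So $g(\theta)=t_0$ and $g'(\theta)=1/A$, and in the $C^2$ case $g''(\theta)=-x''(t_0)/A^3$.

Let $U$ be uniform on $[0,1]$ and independent of the errors, and put $v_n^*=v_n(t_0+U/n)$. Then $Ev_n^*=0$. By Lemma 5, $v_n^*/b\Rightarrow N(0,\sigma^2)$ with second moments. We claim that

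$$\sup_u|Er_n(u)-Eg(u-v_n^*)|=O(h).\tag{12}$$

Put $t_j^*=t_0+(j+U)/n$. By periodicity of the law of $v_n(t)$,

$$\int_{J_n}P(x_n(t)>u)\,dt=E\Big[\frac1n\#\{j\in\mathbb Z:t_j^*\in J_n,\ \mu_n(t_j^*)>u-v_n^*\}\Big].$$

By (8), the set $\{t\in J_n:\mu_n(t)>z\}$ is an interval of length $g(z)+O(h)$, uniformly in $z$. The number of grid points in it, divided by $n$, differs from its length by at most $1/n$. Since $\lambda(J\setminus J_n)=4h$, this proves (12).

**Lemma 6.** *Let $f$ be bounded, measurable and $C^2$ near $\theta$, and let $u_n\to\theta$. Suppose $\zeta_n/b\Rightarrow N(0,\sigma^2)$ with second moments, and $E\zeta_n=(\beta+o(1))b^2$. Then*
$$Ef(u_n+\zeta_n)=f(u_n)+\{\beta f'(\theta)+\tfrac12\sigma^2f''(\theta)+o(1)\}b^2 .$$

*Proof.* Write $f(u_n+z)=f(u_n)+f'(u_n)z+\{\frac12f''(\theta)+e_n(z)\}z^2$. For large $n$ the functions $e_n$ are uniformly bounded, and $e_n(z)\to0$ as $n\to\infty$ and $z\to0$. The variables $\zeta_n^2/b^2$ are uniformly integrable, so $E[e_n(\zeta_n)\zeta_n^2]=o(b^2)$. ∎

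**Proof of Theorem 3(ii) for regression.** Note that $\beta g'(\theta)+\frac12\sigma^2g''(\theta)=-B/A$. By (12) and Lemma 6, for every $u_n\to\theta$,

$$Er_n(u_n)=g(u_n)-Bb^2/A+o(b^2)+O(h).\tag{13}$$

Since $h=o(\delta)$, this gives (4) with $\theta_n=\theta+Bb^2$ and $\rho_n=\delta+b^2$. Hence (5) holds. ∎

**Proof of Theorem 3(iii).** Now $g$ is Lipschitz on $\mathbb R$ and $C^1$ near $\theta$. Put $g_n(u)=Eg(u-v_n^*)$. For $u_n,u_n'\to\theta$, bounded convergence of the difference quotients gives

$$g_n(u_n')-g_n(u_n)=(1/A+o(1))(u_n'-u_n).$$

Also $g(\theta-z)=t_0-z/A+z\,e(z)$, with $e$ bounded and $e(z)\to0$ as $z\to0$. Since $Ev_n^*=0$, the Cauchy–Schwarz inequality gives $g_n(\theta)=t_0+o(b)$.

By continuity of $g_n$, there is therefore a $\theta_n=\theta+o(b)$ with $g_n(\theta_n)=t_0$. By (12), condition (4) holds with $\rho_n=\delta$. Hence (5) holds with $q=1$. ∎

## 7. Small bandwidths: density estimation

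It remains to prove Theorem 3(ii) in (DE). Here $\theta>0$, because $x\ge0$ and $A<0$. As in [12], we first take a Poisson sample size. The centring then becomes a renewal problem.

**Step 1: Poissonisation.** Let $\nu=\nu_n\sim n$, and let $N_\nu$ be an independent Poisson variable with mean $\nu$. Put $m=\nu h\sim b^{-2}$ and

$$x_n^\circ(t)=m^{-1}\sum_{i\le N_\nu}k\big((t-X_i)/h\big),$$

with the same boundary convention. Let $r_n^\circ$ be its level-set function.

The mean of $x_n^\circ$ is $\mu_n$, and its variance is at most $\|k\|_\infty\mu_n/m$. Lemma 5 holds for $x_n^\circ$: the normalised covariances have the same limits, and the normalised cumulants of order $j\ge3$ are $O(m^{1-j/2})$. Also $\alpha_n(\ell)=0$ for $\ell\ge8$. Thus Theorem 2 gives (3) for $r_n^\circ$, with the stated $V$.

**Step 2: a passage-time representation.** Take a unit-rate Poisson process of points $(s,w)$ in $[-1,1]\times[0,\infty)$. Let $S(\ell)$ be the sum of $k(s)$ over the points with $w\le\ell$. This is a compound Poisson process with mean $\ell$ and variance $k_2\ell$.

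For $t\ge2h$, the variable $m\,x_n^\circ(t)$ has the law of the sum of $k(s)$ over the points with $w\le m\,x(t-hs)$. That sum lies between $S(m\,x(t+h))$ and $S(m\,x(t-h))$.

Let $\tau_z=\inf\{\ell:S(\ell)>z\}$. For $u_n\to\theta$, put $W_n=\tau_{mu_n}/m$. Then

$$P\{W_n\le x(t+h)\}\le P\{x_n^\circ(t)>u_n\}\le P\{W_n\le x(t-h)\}.$$

The law of $W_n$ is atomless, so $\int_0^\infty P\{W_n\le x(t)\}\,dt=Eg(W_n)$. Integrating in $t$ gives

$$Eg(W_n)-3h\le Er_n^\circ(u_n)\le Eg(W_n)+2h.\tag{14}$$

**Step 3: moments of the passage time.** Since $k$ is continuous, the law of a positive jump $Q$ of $S$ has support $[0,\|k\|_\infty]$. In particular it is nonarithmetic.

By the renewal theorem [9, Chapter XI], as $z\to\infty$ the overshoot $S(\tau_z)-z$ converges in law to the distribution with density $P(Q>\cdot)/EQ$. The overshoot is bounded by $\|k\|_\infty$, so its mean tends to $EQ^2/(2EQ)=k_2/2$.

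Wald's identities give $ES(\tau_z)=E\tau_z$ and $E\{S(\tau_z)-\tau_z\}^2=k_2E\tau_z$. Therefore

$$E\tau_z=z+k_2/2+o(1),\qquad E(\tau_z-z)^2\sim k_2z .$$

Since $P(\tau_z\le\ell)=P(S(\ell)>z)$, the central limit theorem for $S$ gives $(\tau_z-z)/\sqrt z\Rightarrow N(0,k_2)$. Thus $\zeta_n=W_n-u_n$ satisfies the hypotheses of Lemma 6, with $\sigma^2=k_2\theta$ and $\beta=k_2/2$.

**Step 4: small values of $W_n$.** The function $g$ may be unbounded near $0$, but $g(w)\le1/w$ because $\int x=1$.

The event $\{W_n\le w\}$ requires a Poisson variable with mean $2mw$ to exceed $mu_n/\|k\|_\infty$. By the Chernoff bound, there are constants $C,c_0$ such that

$$P(W_n\le w)\le(Cw)^{c_0m}\qquad\text{for }w\le\varepsilon:=\min\{1/(2C),\theta/2\}.$$

Hence

$$E[g(W_n);W_n\le\varepsilon]\le\varepsilon^{-1}(C\varepsilon)^{c_0m}+\int_0^\varepsilon w^{-2}(Cw)^{c_0m}\,dw=O(2^{-c_0m})=o(b^2).$$

Apply Lemma 6 to the bounded function $g1_{(\varepsilon,\infty)}$ and use (14). This gives (13) for $r_n^\circ$, now with $\beta=k_2/2$ in $B$. As in Section 6.2, the conclusion of Theorem 3(ii) follows for the rearrangement of $x_n^\circ$. It holds for every sequence $\nu\sim n$.

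**Step 5: removing the Poissonisation.** Since $\delta=(nb)^{-1/2}\gg n^{-1/2}$, we can choose $\pi_n$ with $n^{-1/2}\ll\pi_n\ll\delta$. Let $x_n^\pm$ be the Poissonised estimators with $\nu_\pm=n(1\pm\pi_n)$, built from the same sequence $(X_i)$.

With probability tending to one, $N_{\nu_-}\le n\le N_{\nu_+}$. On this event, since $k\ge0$,

$$(1-\pi_n)x_n^-\le x_n\le(1+\pi_n)x_n^+\quad\text{on }J.$$

Rearrangement preserves order and commutes with multiplication by positive constants. So

$$(1-\pi_n)\hat x_n^-(t_0)\le\hat x_n(t_0)\le(1+\pi_n)\hat x_n^+(t_0).$$

Because $\pi_n=o(\delta)$, both bounds converge in law to $N(0,q^2V)$ after centring at $\theta+Bb^2$ and dividing by $\delta+b^2$. The same therefore holds for $\hat x_n(t_0)$. This completes the proof of Theorem 3. ∎
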